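\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{T_{max}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\newcommand{\oU}{\overline{U}}
\newcommand{\uU}{\underline{U}}
\newcommand{\oPhi}{\overline{\Phi}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}
\title{The Keller-Segel equation with $p$-Laplacian diffusion:\\
Critical mass and finite-time blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider nonnegative solutions of mass $m$ to
\[
 u_t=\nabla\cdot\big(|\nabla u|^{p-2}\nabla u\big)+\nabla\cdot\big(u\,(K*u)\big),
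 \qquad K(x)=\frac{x}{|x|^\alpha}, \tag{$\star$}
\]
in $\R^n$, where $n\ge2$, $0<\alpha\le n$ and $\beta:=(n+1)p-2n>(1-\alpha)_+$. The choice $\alpha=n$ gives the parabolic-elliptic Keller-Segel system with $p$-Laplacian diffusion. Lafleche and Salem obtained global solutions when $\alpha<\beta$, and for small $m$ when $\alpha=\beta$.

We determine when blow-up is possible. If $\alpha=\beta>2$, then all radial steady states have the same mass $m_c$, all solutions with $m\le m_c$ are global and bounded, with no symmetry assumed, and all radial solutions with $m>m_c$ blow up in finite time. If $\alpha=\beta<2$, there is no critical mass: all solutions are global and decay. If $\alpha>\beta$, finite-time blow-up occurs for every $m>0$.

The proofs use no energy or virial identity. They rest on comparison arguments for the mass contained in balls and for the mass lying above a given level.
\end{abstract}

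\section{Introduction}
{\bf Aggregation with gradient-dependent diffusion.}\quad
In the model of Keller and Segel \cite{KS}, cells diffuse and move up the gradient of a signal which they produce. If Fick's law is replaced by the power law of non-Newtonian filtration (see \cite{BBRU,CL}), and if the signal is allowed to act through a general homogeneous kernel, one obtains the Cauchy problem
\begin{equation}\label{0}
\left\{\begin{array}{ll}
 u_t=\nabla\cdot\big(|\nabla u|^{p-2}\nabla u\big)+\nabla\cdot\big(u\,(K*u)\big), & x\in\R^n,\ t>0,\\[1mm]
 u(x,0)=u_0(x), & x\in\R^n,
\end{array}\right.
\qquad K(x):=\frac{x}{|x|^\alpha}.
\end{equation}
For $\alpha=n$ we have $K*u=-\nabla v$ with $-\Delta v=\omega_n u$, where $\omega_n$ is the area of the unit sphere in $\R^n$. On a profile of fixed mass and width $R$, attraction acts at rate $R^{-\alpha}$ and diffusion at rate $R^{-\beta}$, where
\[
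 \beta:=(n+1)p-2n.
\]
One therefore speaks of dominant diffusion if $\alpha<\beta$, of fair competition if $\alpha=\beta$, and of dominant aggregation if $\alpha>\beta$. For $\alpha=n$, fair competition means $p=\frac{3n}{n+1}$.

\medskip\noindent
{\bf Critical masses for linear and nonlinear diffusion.}\quad
When $p=2$, fair competition corresponds to $\alpha=2$, and the mass $2n$ separates global existence from blow-up (\cite{BDP} for $n=2$, \cite{CPS} in general). For diffusion of porous medium type, the critical mass was identified in \cite{BCL}, and Bedrossian and Kim \cite{BK} showed that all radial solutions of larger mass blow up. Equilibria for other homogeneous kernels were studied in \cite{CCH}, where no critical parameter is found in the fast diffusion range. All these equations dissipate a free energy and satisfy a virial identity, and their critical masses come from sharp inequalities of Hardy-Littlewood-Sobolev type.

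For (\ref{0}) with $p\ne2$, diffusion and attraction are not known to derive from a common free energy. Moreover, the derivative of the second moment contains the integral $\int x\cdot|\nabla u|^{p-2}\nabla u$, from which the gradient can no longer be removed by integrating by parts. Most known results accordingly concern global existence. For $\alpha=n$ and $p<\frac{3n}{n+1}$, Cong and Liu \cite{CL} constructed global bounded solutions for data which are small in $L^{n(3-p)/p}(\R^n)$. Lafleche and Salem \cite{LS} introduced the family (\ref{0}) and obtained global solutions of arbitrary mass if $\alpha<\beta$, and of small mass if $\alpha=\beta$. Lu and Jin \cite{LJ} proved corresponding statements for a fully parabolic system. Concerning singularities, the closest work is that of Jin and Zhang \cite{JZ}, who construct backward and forward self-similar solutions by ODE methods in the critical case with Poisson coupling.

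To the best of our knowledge, it has remained open whether fair competition in (\ref{0}) leads to a sharp mass threshold for general data, and whether dominant aggregation really produces blow-up.

\medskip\noindent
{\bf Main results: The exact range of blow-up.}\quad
Throughout the paper we assume that
\begin{equation}\label{par}
 n\ge2,\qquad 0<\alpha\le n\qquad\mbox{and}\qquad \beta>(1-\alpha)_+ .
\end{equation}
For $\alpha\ge1$ the last condition reads $p>\frac{2n}{n+1}$, which is the range in which the $p$-Laplace equation has source-type solutions. For $\alpha<1$ the kernel is unbounded, and the condition allows us to propagate the moment needed to define $K*u$. The initial data are supposed to satisfy
\begin{equation}\label{init}
 0\le u_0\in L^\infty(\R^n),\qquad m:=\int_{\R^n}u_0>0,\qquad
 \int_{\R^n}\jx^k u_0<\infty\ \mbox{ for some } k>(1-\alpha)_+,
\end{equation}
where $\jx:=(1+|x|^2)^{1/2}$.

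By a {\em solution} of (\ref{0}) on $[0,T)$ we mean a nonnegative $u\in C^0([0,T);L^1(\R^n))$ with $u(\cdot,0)=u_0$ and $\int u(\cdot,t)\equiv m$ which solves the equation in the sense of distributions, and which for each $T_0<T$ satisfies
\[
 \nabla u\in L^p(\R^n\times(0,T_0))\qquad\mbox{and}\qquad
 \sup_{t\le T_0}\Big\{\|u(\cdot,t)\|_{L^\infty}+\int_{\R^n}\jx^k u(\cdot,t)\Big\}<\infty
\]
with some $k>(1-\alpha)_+$. A solution on $[0,\tm)$ is called {\em maximal} if either $\tm=\infty$ or
\begin{equation}\label{bu}
 \tm<\infty\qquad\mbox{and}\qquad\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty}=\infty .
\end{equation}
In the first case $u$ is {\em global}, and in the second it {\em blows up in finite time}. The following statement is proved in Section \ref{sec6}.

\begin{prop}\label{prop}
Assume (\ref{par}) and (\ref{init}). Then (\ref{0}) has a maximal solution. If $u_0$ is radially symmetric, this solution can be chosen radially symmetric.
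\end{prop}

Our first theorem identifies the critical mass for slow diffusion. It includes the Keller-Segel case $\alpha=n\ge3$, $p=\frac{3n}{n+1}$.

\begin{theo}\label{theo1}
Let $2<\alpha\le n$ and $p=\frac{2n+\alpha}{n+1}$, so that $\beta=\alpha$ and $2<p<3$. Then there exists $m_c=m_c(n,\alpha)>0$ such that the following holds for all $u_0$ satisfying (\ref{init}).
\begin{enumerate}
\item[(i)] If $m\le m_c$, then every maximal solution is global and bounded. If $m<m_c$, then with some $C=C(n,\alpha,m)$,
\begin{equation}\label{decay}
 \|u(\cdot,t)\|_{L^\infty}\le Ct^{-\frac n\alpha}\qquad\mbox{for all }t>0 .
\end{equation}
\item[(ii)] If $m>m_c$, then every radially symmetric maximal solution blows up in finite time.
\item[(iii)] There is a radially nonincreasing, compactly supported stationary solution of mass $m_c$, and no radially symmetric stationary solution of any other positive mass.
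\end{enumerate}
\end{theo}

For fast diffusion the threshold disappears, although the equation still has a scaling which preserves mass. In this range the smallness assumption of \cite{LS} is thus unnecessary for bounded data.

\begin{theo}\label{theo2}
Let $n\ge2$, $\frac12<\alpha<2$ and $p=\frac{2n+\alpha}{n+1}$, so that $\beta=\alpha$ and $p<2$. Then for all $u_0$ satisfying (\ref{init}), every maximal solution is global and bounded, and (\ref{decay}) holds with some $C=C(n,\alpha,m)$.
\end{theo}

Off the critical line, the mass plays no role in deciding whether blow-up is possible.

\begin{theo}\label{theo3}
Assume (\ref{par}) and (\ref{init}).
\begin{enumerate}
\item[(i)] If $\alpha<\beta$, then every maximal solution is global and bounded, and there is $C=C(n,p,\alpha,m)$ such that $\|u(\cdot,t)\|_{L^\infty}\le C(1+t^{-n/\beta})$ for all $t>0$.
\item[(ii)] If $\alpha>\beta$, then $p<3$, and there is $C=C(n,p,\alpha)>0$ with the following property. If for some $R_0>0$ and $M>0$ we have
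\begin{equation}\label{conc}
 M\ge CR_0^{\frac{\alpha-\beta}{3-p}}\qquad\mbox{and}\qquad
 \int_{B_r}u_0\ge M\Big(\frac r{R_0}\Big)^n\quad\mbox{for all }r\in(0,R_0],
\end{equation}
then every radially symmetric maximal solution blows up, with $\tm\le CR_0^\alpha/M$.

Moreover, if $1\le\vartheta<\frac{n(3-p)}{n+p-\alpha}$, then each radial $u_0$ is a limit in $L^\vartheta(\R^n)$ of radial data which have the same mass and satisfy (\ref{init}) and (\ref{conc}).
\end{enumerate}
\end{theo}

Together with the known case $p=\alpha=2$, these results show that under (\ref{par}), finite-time blow-up occurs for some data precisely when
\[
 \alpha>\beta\qquad\mbox{or}\qquad\alpha=\beta\ge2 .
\]
For $\alpha=n$ and $p>\frac{2n}{n+1}$, Theorem \ref{theo3} (ii) also shows that the exponent $\frac{n(3-p)}{p}$ in the smallness condition of \cite{CL} cannot be lowered. We neither prove nor use uniqueness of solutions, and we leave open whether Theorem \ref{theo1} (ii) holds without radial symmetry.

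\medskip\noindent
{\bf Plan of the paper.}\quad
Comparison for the mass accumulation function goes back to J\"ager and Luckhaus \cite{JL}. Bellomo and Winkler \cite{BW} carried it out for a degenerate diffusion depending nonlinearly on the gradient, and Kim and Yao \cite{KY} for porous medium diffusion with non-Newtonian kernels. Upper bounds for nonradial solutions by symmetrization, in the tradition of \cite{Ta}, were obtained for chemotaxis systems in \cite{DNR,KY}.

In Section \ref{sec2} we introduce the operator $\cP$ governing accumulated mass and state the two comparison lemmas which we need. Section \ref{sec3} provides the comparison functions. Its main step is the construction of a steady state by a fixed point argument (Lemma \ref{lem_stat}). Both this step and the absence of a critical mass for $p<2$ rely on the non-integrability of $|x|^{-n}$ at infinity. The theorems are proved in Section \ref{sec4}. The appendices contain the proofs of the comparison lemmas, which apply directly to weak solutions, and of Proposition \ref{prop}.

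\section{The evolution of accumulated mass}\label{sec2}
We write $B_r:=B_r(0)$ and $p':=\frac p{p-1}$, and we identify radial functions with functions of $r=|x|$. Capital letters denote accumulated masses, so that $W(r):=\int_{B_r}w$, $F(r):=\int_{B_r}f$, $U(r,t):=\int_{B_r}u(\cdot,t)$, and so on.

The divergence of $K*w$ is
\[
 g[w]:=\left\{\begin{array}{ll}(n-\alpha)\,|\cdot|^{-\alpha}*w&\mbox{if }\alpha<n,\\[1mm] \omega_n w&\mbox{if }\alpha=n.\end{array}\right.
\]
Splitting the convolution at a suitable radius shows that
\begin{equation}\label{g}
 \|g[w]\|_{L^\infty}\le C(n,\alpha)\,\|w\|_{L^\infty}^{\frac\alpha n}\|w\|_{L^1}^{1-\frac\alpha n}.
\end{equation}
For radial $w$, the divergence theorem gives $(K*w)(x)=b[w](|x|)\frac x{|x|}$ with
\begin{equation}\label{b}
 b[w](r):=\frac1{\omega_nr^{n-1}}\int_{B_r}g[w].
\end{equation}
Unless $\alpha=n$, this velocity depends on $W$ nonlocally. The next lemma shows that the dependence is nevertheless monotone (cf.\ \cite{KY}).

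\begin{lem}\label{lem_b}
There is a probability measure $\nu$ on $(0,\infty)$ with $c_0:=\nu([1,\infty))>0$ such that for all nonnegative radial $w\in L^1(\R^n)\cap L^\infty(\R^n)$ and all $r>0$,
\begin{equation}\label{b1}
 b[w](r)=r^{1-\alpha}\int_0^\infty W(\rho r)\,d\nu(\rho)
\end{equation}
and
\begin{equation}\label{b2}
 c_0r^{1-\alpha}W(r)\le b[w](r)\le\min\Big\{r^{1-\alpha}\|w\|_{L^1}\,,\,\frac rn\|g[w]\|_{L^\infty}\Big\}.
\end{equation}
If in addition $w$ is nonincreasing and vanishes outside $B_1$, then
\begin{equation}\label{b3}
 b[w](r)\ge c_0\|w\|_{L^1}\,r\qquad\mbox{for all }r\in(0,1].
\end{equation}
\end{lem}
\begin{proof}
Convolutions of nonnegative radially nonincreasing functions are radially nonincreasing. Hence $\psi:=g[{\bf 1}_{B_1}]$ is nonincreasing, with $\psi(0)=\omega_n$ and $\psi(\infty)=0$. It is positive and continuous if $\alpha<n$, and it equals $\omega_n{\bf 1}_{[0,1)}$ if $\alpha=n$. Thus $\nu((\rho,\infty)):=\psi(\rho)/\omega_n$ defines a probability measure with $c_0>0$. By Fubini's theorem,
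\[
 \int_{B_r}g[w]=\int_{\R^n}w\,g[{\bf 1}_{B_r}]=r^{n-\alpha}\int_{\R^n}w(y)\psi\Big(\frac{|y|}r\Big)dy
 =\omega_nr^{n-\alpha}\int_0^\infty W(\rho r)\,d\nu(\rho).
\]
This is (\ref{b1}), and (\ref{b2}) follows from (\ref{b1}) and (\ref{b}). If $w$ is nonincreasing, then so is $g[w]$, and hence so is its mean value $nb[w](r)/r$ over $B_r$. Therefore $b[w](r)\ge r\,b[w](1)\ge c_0rW(1)$ for $r\le1$.
\end{proof}

For radial $w=w(r,t)\ge0$ we now define
\begin{equation}\label{P}
 \cP w:=\frac{W_t}{\omega_nr^{n-1}}-|w_r|^{p-2}w_r-w\,b[w].
\end{equation}
If $u$ is a radial solution of (\ref{0}), then testing with radial functions which are constant near the origin shows that
\begin{equation}\label{U}
 U_t=\omega_nr^{n-1}\big(|u_r|^{p-2}u_r+u\,b[u]\big)\qquad\mbox{in }L^{p'}_{loc}((0,\infty)\times(0,T)),
\end{equation}
that is, $\cP u=0$.

Most of our comparison functions have the form
\begin{equation}\label{ansatz}
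 w(r,t)=A(t)R^{-n}(t)f(\xi),\qquad\xi=\frac r{R(t)},
\end{equation}
with positive $A$ and $R$ and nonincreasing $f$. Then $W=AF(\xi)$, and $b[w]=AR^{1-\alpha}b[f](\xi)$ by (\ref{b1}). Since $(n+1)(p-1)=\beta+n-1$, we obtain
\begin{equation}\label{Pw}
 R^{n-1}\cP w=\frac{A'F(\xi)}{\omega_n\xi^{n-1}}-A\frac{R'}R\,\xi f(\xi)
 +A^{p-1}R^{-\beta}|f'(\xi)|^{p-1}-A^2R^{-\alpha}f(\xi)\,b[f](\xi).
\end{equation}

The following two lemmas are proved in Section \ref{sec5}. The first requires no symmetry of $u$, and it allows the profile $f$ to jump at the edge of its support.

\begin{lem}\label{lem_up}
Let $u$ be a solution of (\ref{0}) on $[0,T)$. Let $\ell>0$, let $f\in C^1([0,\ell])$ be nonnegative with $f'<0$ in $(0,\ell)$, extend $f$ by zero, and suppose that $\int_{\R^n}f=m$. Let $R\in C^1([0,\infty))$ be positive with
\begin{equation}\label{R0}
 |B_{\ell R(0)}|\cdot\|u_0\|_{L^\infty}\le m,
\end{equation}
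and assume that $\ou(r,t):=R^{-n}(t)f(r/R(t))$ satisfies $\cP\ou\ge0$ for $t>0$ and $0<r<\ell R(t)$. Then
\[
 \|u(\cdot,t)\|_{L^\infty}\le f(0)R^{-n}(t)\qquad\mbox{for all }t\in[0,T).
\]
\end{lem}

\begin{lem}\label{lem_low}
Let $u$ be a radial solution of (\ref{0}) on $[0,T)$. Let $\uu\in C^1([0,\infty)\times[0,T))$ be nonnegative and vanish for large $r$, locally uniformly in $t\in[0,T)$. If $\cP\uu\le0$ in $(0,\infty)\times(0,T)$ and $\uU(\cdot,0)\le U(\cdot,0)$, then $\uU\le U$ in $[0,\infty)\times[0,T)$.
\end{lem}

We shall use one regularity theorem. Bounded local weak solutions of $u_t=\nabla\cdot(|\nabla u|^{p-2}\nabla u+E)$, with $p>1$ and a locally bounded field $E=E(x,t)$, are locally H\"older continuous (\cite[Theorem 1.1 in Chapters III and IV]{DB}; the case $p=2$ is classical). In particular, all solutions of (\ref{0}) are continuous for $t>0$.

\section{Construction of comparison functions}\label{sec3}
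\subsection{Supersolutions of arbitrary mass}
When diffusion dominates, a sufficiently narrow cone is a supersolution.

\begin{lem}\label{lem_dom}
Let $\alpha<\beta$ and $m>0$, and let $f(\xi):=a(1-\xi)_+$ with $a>0$ such that $\int_{\R^n}f=m$. Then there is $\kappa>0$ such that for each $\tau>0$, the function (\ref{ansatz}) with $A\equiv1$ and $R^\beta(t):=\kappa\frac{t+\tau}{1+t+\tau}$ satisfies $\cP w\ge0$ for $0<\xi<1$.
\end{lem}
\begin{proof}
By (\ref{b2}) and (\ref{g}), both $\xi f$ and $f\,b[f]$ are bounded by some $c_1>0$. Since $R^\beta\le\kappa$ and $0\le R^{\beta-1}R'\le\frac\kappa\beta$, formula (\ref{Pw}) yields
\[
 R^{n-1+\beta}\cP w\ge a^{p-1}-c_1\frac\kappa\beta-c_1\kappa^{1-\frac\alpha\beta},
\]
which is positive for small $\kappa$.
\end{proof}

In fair competition nothing is gained by shrinking a profile. If $p<2$, however, diffusion prevails at small amplitudes, and a tail of order $\xi^{-n}$ can hold any mass at arbitrarily small amplitude.

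\begin{lem}\label{lem_fast}
Let $\alpha=\beta<2$ and $m>0$. Then there are positive $\eps$, $\ell$ and $\kappa$ such that $f(\xi):=\eps(1+\xi)^{-n}{\bf 1}_{[0,\ell]}(\xi)$ has mass $m$, and such that for each $R_0>0$, the function (\ref{ansatz}) with $A\equiv1$ and $R^\alpha(t):=R_0^\alpha+\alpha\kappa t$ satisfies $\cP w\ge0$ for $0<\xi<\ell$.
\end{lem}
\begin{proof}
Since $(1+|x|)^{-n}\notin L^1(\R^n)$, for each $\eps\in(0,1)$ there is $\ell>0$ such that $f$ has mass $m$. We use the second upper bound in (\ref{b2}) together with (\ref{g}) for $\xi\le1$, and the first one for $\xi>1$. This gives $c_1=c_1(n,\alpha,m)$, independent of $\eps$, such that
\[
 b[f](\xi)\le c_1(1+\xi)^{1-\alpha}\qquad\mbox{for all }\xi>0.
\]
On the other hand, for $0<\xi<\ell$ we have
\[
 |f'(\xi)|^{p-1}=(n\eps)^{p-1}(1+\xi)^{1-n-\alpha}=n^{p-1}\eps^{p-2}(1+\xi)^{1-\alpha}f(\xi).
\]
As $p<2$, we can fix $\eps$ such that $n^{p-1}\eps^{p-2}\ge c_1+1$. With $\kappa:=(1+\ell)^{-\alpha}$ we then get $|f'|^{p-1}-f\,b[f]\ge\kappa\xi f$ in $(0,\ell)$. Since $R'/R=\kappa R^{-\alpha}$, the claim follows from (\ref{Pw}).
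\end{proof}

\subsection{A steady state and its deformations}
For $p>2$ the tail $\xi^{-n}$ plays the opposite role. Any concentration of mass would generate such a tail in the fixed point map below, and this provides the a priori bound which we need.

\begin{lem}\label{lem_stat}
Let $\alpha=\beta>2$. Then there is $f\in C^1([0,\infty))$ with $f>0$ and $f'<0$ in $(0,1)$ and $f=0$ in $[1,\infty)$ such that
\begin{equation}\label{stat}
 |f'|^{p-1}=f\,b[f]\qquad\mbox{in }(0,\infty).
\end{equation}
\end{lem}
\begin{proof}
We have $2<p<3$ and $\alpha-p=n(p-2)$. With $q:=\frac{p-2}{p-1}\in(0,1)$, this means that
\begin{equation}\label{q}
 \frac{\alpha-1}{p-1}=1+nq .
\end{equation}
For $L\in(0,\infty]$ and nonnegative radial $w\in L^1\cap L^\infty$, let
\[
 (\cT_Lw)(r):=\Big(q\int_{\min\{r,L\}}^L b[w]^{\frac1{p-1}}(s)\,ds\Big)^{\frac1q},\qquad r\ge0.
\]
By (\ref{b2}), (\ref{g}) and (\ref{q}),
\begin{equation}\label{maj}
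 b[w]^{\frac1{p-1}}(s)\le C\min\{1,s^{-1-nq}\},
\end{equation}
where $C$ depends on $w$ only through upper bounds for $\|w\|_{L^1}$ and $\|w\|_{L^\infty}$. In particular $\cT_\infty w$ is finite. If $w\not\equiv0$, the lower bound in (\ref{b2}) gives $(\cT_\infty w)(r)\ge cr^{-n}$ for large $r$ with some $c>0$. Therefore
\begin{equation}\label{div}
 \int_{\R^n}\cT_\infty w=\infty\qquad\mbox{whenever }w\not\equiv0 .
\end{equation}

For $L>0$ with $L^n|B_1|\ge1$, let $X_L$ be the set of all radially nonincreasing $w$ which vanish outside $B_1$ and satisfy $0\le w\le L^n$ and $\int w=1$. This set is nonempty and convex, and it is compact in $L^1(\R^n)$ by Helly's theorem. By (\ref{b3}) there is $c_1>0$, independent of $L$, such that $\int\cT_1w\ge c_1$ for all $w\in X_L$. By (\ref{b1}), (\ref{maj}) and dominated convergence,
\[
 \mathcal S w:=\frac{\cT_1w}{\int_{\R^n}\cT_1w}
\]
defines a continuous map from $X_L$ to $L^1(\R^n)$.

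We claim that $\mathcal S(X_L)\subset X_L$ for some $L$. Otherwise there are $L_j\to\infty$ and $w_j\in X_{L_j}$ with $(\mathcal Sw_j)(0)>L_j^n$. The functions $v_j(r):=L_j^{-n}w_j(r/L_j)$ are nonincreasing, with $0\le v_j\le1$ and $\int v_j=1$. By (\ref{b1}) and (\ref{q}) we have $(\cT_{L_j}v_j)(r)=L_j^{-n}(\cT_1w_j)(r/L_j)$, so that
\begin{equation}\label{contra}
 (\cT_{L_j}v_j)(0)>\int_{\R^n}\cT_{L_j}v_j\ge c_1 .
\end{equation}
Along a subsequence, $v_j\to v$ a.e. Then $V_j\to V$ pointwise with $0\le V_j\le1$, and (\ref{b1}) shows that $b[v_j]\to b[v]$ pointwise. By (\ref{maj}) it follows that $\cT_{L_j}v_j\to\cT_\infty v$ at every $r\ge0$. Now (\ref{contra}) gives $(\cT_\infty v)(0)\ge c_1$, so $v\not\equiv0$. By Fatou's lemma it also gives $\int\cT_\infty v\le(\cT_\infty v)(0)<\infty$. This contradicts (\ref{div}) and proves the claim.

Schauder's theorem thus yields $w\in X_L$ and $c_2>0$ with $\cT_1w=c_2w$. Since $\cT_1$ is homogeneous of degree $\frac1{p-2}\ne1$, a positive multiple $f$ of $w$ satisfies $f=\cT_1f$. The function $b[f]$ is continuous on $[0,\infty)$ and positive on $(0,1]$, and $\frac1q>1$. Hence $f\in C^1([0,\infty))$, $f>0$ in $[0,1)$ and
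\[
 -f'=f^{1-q}\,b[f]^{\frac1{p-1}}=\big(f\,b[f]\big)^{\frac1{p-1}}.\qedhere
\]
\end{proof}

We fix such a function $f$ and define
\begin{equation}\label{mc}
 m_c:=\int_{\R^n}f .
\end{equation}
Theorem \ref{theo1} will show that this number does not depend on the choice of $f$. In the Keller-Segel case $\alpha=n$, the function $z:=f^q$ is a positive radial solution of the Lane-Emden problem $-\Delta_pz=\omega_nq^{p-1}z^{\frac{2n-1}{n-2}}$ in $B_1$ with $z=0$ on $\partial B_1$.

As in the porous medium case \cite{BK}, multiples of the steady state become comparison functions when they are dilated at a suitable speed.

\begin{lem}\label{lem_def}
Let $\alpha=\beta>2$, let $f$ be as in Lemma \ref{lem_stat}, and put $\kappa:=c_0m_c$. For $\theta>0$ and $R_0>0$, let $w$ be given by (\ref{ansatz}) with
\begin{equation}\label{Rt}
 A\equiv\theta\qquad\mbox{and}\qquad R^\alpha(t):=R_0^\alpha+\alpha\kappa(\theta^{p-2}-\theta)t,
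\end{equation}
as long as $R>0$. If $\theta\le1$, then $R$ is nondecreasing and $\cP w\ge0$. If $\theta>1$, then $R$ reaches zero in finite time and $\cP w\le0$.
\end{lem}
\begin{proof}
By (\ref{Pw}) and (\ref{stat}),
\[
 R^{n-1+\alpha}\cP w=\theta(\theta^{p-2}-\theta)\,f(\xi)\,\big(b[f](\xi)-\kappa\xi\big).
\]
Here $f\cdot(b[f]-\kappa\xi)\ge0$ by (\ref{b3}), and $\theta^{p-2}-\theta$ has the sign of $1-\theta$ because $p<3$.
\end{proof}

\subsection{A subsolution reaching the origin}
The collapsing functions in Lemma \ref{lem_def} are positive at $r=0$. To cover data which vanish near the origin, we let a ring spread inward.

\begin{lem}\label{lem_ring}
Let $p>2$, and let $u$ be a global radial solution of (\ref{0}). Then there is $t_1>0$ such that $\liminf_{r\to0}r^{-n}U(r,t_1)>0$.
\end{lem}
\begin{proof}
The function $u(\cdot,1)$ is continuous and nontrivial, and hence positive near some $r_0>0$. For $a>0$, the Barenblatt profile
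\[
 \varphi(s):=\Big(a-\frac{p-2}p\beta^{-\frac1{p-1}}|s|^{p'}\Big)_+^{\frac{p-1}{p-2}},\qquad s\in\R,
\]
belongs to $C^1(\R)$ and satisfies $|\varphi'|^{p-2}\varphi'=-\frac s\beta\varphi$. For $t\ge1$ let
\[
 \uu(r,t):=t^{-\frac n\beta}\varphi\big(t^{-\frac1\beta}(r-r_0)\big),
\]
with $a$ so small that $\uu(\cdot,1)\le u(\cdot,1)$. Then $J:=|\uu_r|^{p-2}\uu_r=-\frac{r-r_0}{\beta t}\,\uu$ is of class $C^1$, and
\[
 \uu_t=J_r-\frac{n-1}{\beta t}\,\uu\le J_r+\frac{n-1}rJ,
\]
because $\frac{r-r_0}r\le1$. Multiplying by $\omega_nr^{n-1}$ and integrating gives $\uU_t\le\omega_nr^{n-1}J$. As $b[\uu]\ge0$, we conclude that $\cP\uu\le0$. Lemma \ref{lem_low}, applied from time $1$ on, yields $U\ge\uU$ for $t\ge1$. The claim follows because $\uu(0,t)>0$ for large $t$.
\end{proof}

\subsection{Collapsing subsolutions for dominant aggregation}
If $\alpha>\beta$, we compensate for diffusion by letting the subsolution lose mass. The total loss up to the time of collapse is finite.

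\begin{lem}\label{lem_agg}
Let $\alpha>\beta$, and fix a nonincreasing $f\in C^1([0,\infty))$ with $f=1$ in $[0,\frac12]$ and $f=0$ in $[1,\infty)$. Then there are $\kappa>0$ and $C>0$ with the following property. If $a>0$ and $R_0>0$ satisfy $a^{3-p}\ge CR_0^{\alpha-\beta}$, and if
\[
 R^\alpha(t):=R_0^\alpha-\frac{\alpha\kappa a}2\,t\qquad\mbox{for }0\le t<T:=\frac{2R_0^\alpha}{\alpha\kappa a},
\]
then there is $A\in C^1([0,T))$ with $\frac a2\le A\le a$ such that the function (\ref{ansatz}) satisfies $\cP w\le0$ in $(0,\infty)\times(0,T)$.
\end{lem}
\begin{proof}
By (\ref{b3}) there is $\kappa>0$ such that $f\,b[f]\ge\kappa\xi f$. Since $f'$ vanishes outside $[\frac12,1]$, there is $c_1>0$ such that $\omega_n\xi^{n-1}|f'(\xi)|^{p-1}\le c_1F(\xi)$ for all $\xi>0$. We let $C:=\frac{4c_1}{\kappa(\alpha-\beta)}$ and
\[
 A(t):=a-\frac C2a^{p-2}\big(R_0^{\alpha-\beta}-R^{\alpha-\beta}(t)\big).
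\]
Then $\frac a2\le A\le a$ by our assumption on $a$. From $R'/R=-\frac{\kappa a}2R^{-\alpha}$ we get $A'=-c_1a^{p-1}R^{-\beta}$. Hence by (\ref{Pw}),
\[
 R^{n-1}\cP w\le\big(A^{p-1}-a^{p-1}\big)R^{-\beta}|f'|^{p-1}+\kappa A\Big(\frac a2-A\Big)R^{-\alpha}\xi f\le0.\qedhere
\]
\end{proof}

\section{Boundedness and blow-up. Proof of the main results}\label{sec4}

\begin{proof}[Proof of Theorem \ref{theo1}]
Let $f$ and $m_c$ be as in Lemma \ref{lem_stat} and (\ref{mc}).

(i) Let $\theta:=m/m_c\le1$, and choose $R_0$ such that $|B_{R_0}|\cdot\|u_0\|_{L^\infty}=m$. By Lemma \ref{lem_def} we may apply Lemma \ref{lem_up} with the profile $\theta f$ and $\ell=1$. This gives
\[
 \|u(\cdot,t)\|_{L^\infty}\le\theta f(0)\big(R_0^\alpha+\alpha\kappa(\theta^{p-2}-\theta)t\big)^{-\frac n\alpha}\qquad\mbox{for all }t\in[0,\tm).
\]
Thus $u$ is bounded, so that (\ref{bu}) is impossible and $\tm=\infty$. If $\theta<1$, we also obtain (\ref{decay}).

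(ii) Suppose that $m>m_c$ and that $u$ is a global radial solution. Take $t_1$ from Lemma \ref{lem_ring}, fix $\theta\in(1,m/m_c)$, and choose $r_1$ such that $U(r_1,t_1)\ge\theta m_c$. There is $\delta>0$ with $U(r,t_1)\ge\delta r^n$ for all $r\le r_1$. Let $w$ be as in Lemma \ref{lem_def}, with $R_0$ so large that $\theta f(0)|B_1|R_0^{-n}\le\delta$. Then
\[
 W(r,0)\le\min\{\delta r^n,\theta m_c\}\le U(r,t_1)\qquad\mbox{for all }r\ge0.
\]
Let $T<\infty$ be the time at which $R$ vanishes. Lemma \ref{lem_low} shows that
\[
 |B_{R(t)}|\cdot\|u(\cdot,t_1+t)\|_{L^\infty}\ge U(R(t),t_1+t)\ge\theta m_c\qquad\mbox{for all }t\in[0,T).
\]
Hence $u$ is unbounded on $\R^n\times(0,t_1+T)$, which is impossible for a global solution.

(iii) By (\ref{stat}), the total flux of $x\mapsto f(|x|)$ vanishes, so this function is a stationary solution. Any stationary solution is global and does not decay, so its mass is at least $m_c$ by (i). If it is radial, its mass is at most $m_c$ by (ii).
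\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
We take $\eps$, $\ell$ and $\kappa$ from Lemma \ref{lem_fast} and choose $R_0$ so small that (\ref{R0}) holds. Lemma \ref{lem_up} gives $\|u(\cdot,t)\|_{L^\infty}\le\eps(R_0^\alpha+\alpha\kappa t)^{-n/\alpha}$ for all $t<\tm$. This implies all assertions, since $\eps$ and $\kappa$ depend only on $n$, $\alpha$ and $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
(i) In Lemma \ref{lem_dom} we choose $\tau$ so small that (\ref{R0}) holds with $\ell=1$. Then Lemma \ref{lem_up} gives
\[
 \|u(\cdot,t)\|_{L^\infty}\le a\kappa^{-\frac n\beta}\Big(1+\frac1{t+\tau}\Big)^{\frac n\beta}\qquad\mbox{for all }t\in[0,\tm),
\]
where $a$ and $\kappa$ depend only on $n$, $p$, $\alpha$ and $m$.

(ii) From $\beta<\alpha\le n$ we get $p<\frac{3n}{n+1}<3$. If the constant in (\ref{conc}) is large enough, Lemma \ref{lem_agg} applies with $a:=M/|B_1|$. The resulting function satisfies
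\[
 W(r,0)\le M\min\Big\{\Big(\frac r{R_0}\Big)^n,1\Big\}\le U(r,0)\qquad\mbox{for all }r\ge0.
\]
By Lemma \ref{lem_low}, $U(R(t),t)\ge\frac a2F(1)$ for all $t<\min\{T,\tm\}$. Since $R(t)\to0$ as $t\nearrow T$, this forces $\tm\le T=\frac{2|B_1|}{\alpha\kappa}R_0^\alpha/M$.

For the last assertion, let $M:=CR_0^{(\alpha-\beta)/(3-p)}$, with $R_0$ so small that $M<m$. The function
\[
 \Big(1-\frac Mm\Big)u_0+\frac M{|B_{R_0}|}{\bf 1}_{B_{R_0}}
\]
has mass $m$ and satisfies (\ref{init}) and (\ref{conc}). The $L^\vartheta$ norm of its second summand is a constant times $R_0$ to the power
\[
 \frac{\alpha-\beta}{3-p}-n+\frac n\vartheta=\frac n\vartheta-\frac{n+p-\alpha}{3-p}>0 .
\]
Hence these functions converge to $u_0$ in $L^\vartheta(\R^n)$ as $R_0\to0$.
\end{proof}

\section{Appendix: The comparison lemmas}\label{sec5}
To prove Lemma \ref{lem_up} we study the mass lying above a level $h$. The tangent line inequality for $s\mapsto s^p$ shows that this quantity satisfies a heat inequality with constant coefficients in the variables $(h,t)$. No rearrangement has to be differentiated.

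\begin{proof}[Proof of Lemma \ref{lem_up}]
For $h\ge0$ let
\[
 \Phi(h,t):=\int_{\R^n}(u(\cdot,t)-h)_+\qquad\mbox{and}\qquad\oPhi(h,t):=\int_{\R^n}(\ou(\cdot,t)-h)_+ .
\]
Both functions are continuous, and convex in $h$. It suffices to show that $\Phi\le\oPhi$, because $\oPhi$ vanishes at $h=f(0)R^{-n}(t)$. At $t=0$ this inequality holds, since by convexity and (\ref{R0}),
\[
 \Phi(h,0)\le m\Big(1-\frac h{\|u_0\|_{L^\infty}}\Big)_+\le\big(m-h|B_{\ell R(0)}|\big)_+\le\oPhi(h,0).
\]
For $h>0$ we also put
\[
 \mu(h,t):=|\{u(\cdot,t)>h\}|\qquad\mbox{and}\qquad G(h,t):=\int_{\{u(\cdot,t)>h\}}g[u(\cdot,t)],
\]
and we define the isoperimetric function $I$ by $I(|B_r|):=\omega_nr^{n-1}$.

\smallskip\noindent
{\em Step 1: A differential inequality.} Let $0\le\varphi\in C_0^\infty((0,\infty))$ and $\eta(s):=\int_0^\infty\varphi(h)(s-h)_+dh$. Using Steklov averages in time, we test the equation with $\eta'(u)\zeta(\cdot/j)$, where $\zeta\in C_0^\infty(B_1)$ equals $1$ near the origin. We have $\eta(u)+\eta'(u)\le Cu$ and $|K*u|\le C\jx^{(1-\alpha)_+}$, locally uniformly in time. The terms containing $\nabla\zeta$ therefore tend to zero as $j\to\infty$, and we obtain
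\begin{equation}\label{chain}
 \frac d{dt}\int_{\R^n}\eta(u)=-\int_{\R^n}\varphi(u)|\nabla u|^p+\int_{\R^n}\big(u\eta'(u)-\eta(u)\big)g[u]
\end{equation}
in the sense of distributions on $(0,T)$. By Fubini's theorem,
\[
 \int_{\R^n}\eta(u)=\int_0^\infty\varphi\,\Phi\,dh\qquad\mbox{and}\qquad\int_{\R^n}\varphi(u)=\int_0^\infty\varphi''\,\Phi\,dh,
\]
and the last integral in (\ref{chain}) equals $\int_0^\infty\varphi\,hG\,dh$. For each $\lambda>0$ we have $|\nabla u|^p\ge p\lambda^{p-1}|\nabla u|-(p-1)\lambda^p$. The coarea formula and the isoperimetric inequality give $\int\varphi(u)|\nabla u|\ge\int_0^\infty\varphi\,I(\mu)\,dh$ for a.e.\ $t$. Consequently, for every constant $\lambda>0$,
\begin{equation}\label{heat}
 \Phi_t-(p-1)\lambda^p\Phi_{hh}\le-p\lambda^{p-1}I(\mu)+hG
\end{equation}
holds when tested against products of nonnegative test functions of $h$ and of $t$.

\smallskip\noindent
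{\em Step 2: A first point of contact.} Fix $T_0<T$, $\eps>0$ and
\[
 \Lambda>\max_{t\le T_0}\ \omega_nf(0)R^{-n}(t)\big(\ell R(t)\big)^{n-\alpha},
\]
and let $Z:=\Phi-\oPhi-\eps e^{\Lambda t}$. On $[0,\infty)\times[0,T_0]$, this function is negative for $t=0$, for $h=0$ and for large $h$. If it is not negative everywhere in this set, then there are $h_0>0$ and $t_0\in(0,T_0]$ such that
\begin{equation}\label{touch}
 Z(h_0,t_0)=0\qquad\mbox{and}\qquad Z\le0\quad\mbox{in }[0,\infty)\times[0,t_0].
\end{equation}
The positive level sets of $\ou(\cdot,t_0)$ are null sets. Hence $\oPhi(\cdot,t_0)$ is differentiable at $h_0$, with derivative $-|\{\ou(\cdot,t_0)>h_0\}|=:-|B_{r_0}|$. The convex function $\Phi(\cdot,t_0)$ is touched from above at $h_0$, so it is differentiable there with the same derivative. This means that
\begin{equation}\label{level}
 \mu(h_0,t_0)=|B_{r_0}|\qquad\mbox{and}\qquad|\{u(\cdot,t_0)=h_0\}|=0 .
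\end{equation}
Since $u\in C^0([0,T);L^1)$, the second identity implies that the indicator function of $\{u(\cdot,t)>h\}$ is continuous in $L^1(\R^n)$ at $(h_0,t_0)$. Moreover, $g[u(\cdot,t)]$ stays bounded and converges in measure as $t\to t_0$; for $\alpha<n$ this follows from (\ref{g}). Thus $\mu$ and $G$ are continuous at $(h_0,t_0)$.

We have $r_0>0$ because $\Phi(h_0,t_0)>0$. We also have $r_0<\ell R(t_0)$, for otherwise (\ref{level}) would give $\Phi(h_0,t_0)\le m-h_0|B_{r_0}|=\oPhi(h_0,t_0)$. Hence
\[
 h_0=\ou(r_0,t_0)\qquad\mbox{and}\qquad\lambda:=-\ou_r(r_0,t_0)>0 .
\]
Near $(h_0,t_0)$, the equation $\ou(r,t)=h$ therefore defines a $C^1$ function $r=r(h,t)$, and $\oPhi=\oU(r,t)-h|B_r|$. It follows that $\oPhi$ is of class $C^{2,1}$ there, with
\begin{equation}\label{der}
 \oPhi_t=\oU_t(r,t),\qquad\oPhi_h=-|B_r|,\qquad\oPhi_{hh}=\frac{\omega_nr^{n-1}}{|\ou_r(r,t)|}.
\end{equation}

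\smallskip\noindent
{\em Step 3: The attraction term.} Let $u^*$ be the symmetric decreasing rearrangement of $u(\cdot,t_0)$. For $r>0$ and $h:=\ou(r,t_0)$, we see from (\ref{touch}) that
\[
 \int_{B_r}u^*\le\Phi(h,t_0)+h|B_r|\le\oPhi(h,t_0)+h|B_r|+\eps e^{\Lambda t_0}=\oU(r,t_0)+\eps e^{\Lambda t_0}.
\]
The rearrangement inequality of Riesz for $\alpha<n$, and that of Hardy and Littlewood for $\alpha=n$ (\cite[Theorems 3.7 and 3.4]{LL}), give $\int_Eg[u(\cdot,t_0)]\le\int_{B_{r_0}}g[u^*]$ whenever $|E|=|B_{r_0}|$. With $S:=\omega_nr_0^{n-1}$, we infer from (\ref{b}) and (\ref{b1}) that
\begin{equation}\label{G}
 G(h_0,t_0)\le S\,b[u^*](r_0)\le S\,b[\ou](r_0,t_0)+\omega_nr_0^{n-\alpha}\eps e^{\Lambda t_0}.
\end{equation}

\smallskip\noindent
{\em Step 4: Conclusion.} Let $d:=(p-1)\lambda^p$. By (\ref{heat}), near $(h_0,t_0)$ we have
\[
 Z_t-dZ_{hh}\le H:=-p\lambda^{p-1}I(\mu)+hG-\oPhi_t+d\,\oPhi_{hh}-\Lambda\eps e^{\Lambda t}.
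\]
The function $H$ is continuous at $(h_0,t_0)$. By (\ref{level}), (\ref{der}) and (\ref{G}),
\begin{align*}
 H(h_0,t_0)&\le-S\lambda^{p-1}+Sh_0\,b[\ou](r_0,t_0)-\oU_t(r_0,t_0)+\big(\omega_nh_0r_0^{n-\alpha}-\Lambda\big)\eps e^{\Lambda t_0}\\
 &=-S\,(\cP\ou)(r_0,t_0)+\big(\omega_nh_0r_0^{n-\alpha}-\Lambda\big)\eps e^{\Lambda t_0}<0 .
\end{align*}
Hence for small $\delta>0$, the continuous function $Y:=Z+\delta(t-t_0)-\delta(h-h_0)^2$ satisfies $Y_t-dY_{hh}\le0$ in the above sense near $(h_0,t_0)$. Its convolutions with product mollifiers are classical subsolutions. Therefore $Y$ obeys the maximum principle on a small rectangle $[h_0-\rho,h_0+\rho]\times[t_0-\rho,t_0]$. But by (\ref{touch}), $Y$ is negative on the parabolic boundary of this rectangle and vanishes at $(h_0,t_0)$.

This contradiction shows that $Z<0$ for $t\le T_0$. It remains to let $\eps\to0$ and $T_0\to T$.
\end{proof}

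For Lemma \ref{lem_low} we adapt the first-contact argument from the appendix of \cite{BW}. There the functions are of class $C^1$ and have locally bounded second spatial derivatives, whereas we only know that $U_t\in L^{p'}_{loc}$ and $U_{rr}\in L^p_{loc}$. We therefore use the one-dimensional Krylov-Tso inequality \cite{Tso}. It states that for smooth $Y$ on a closed rectangle $Q=[r_1,r_2]\times[t_1,t_2]$ with parabolic boundary $\partial'Q$,
\begin{equation}\label{tso}
 \max_QY\le\max_{\partial'Q}Y+C\Big((r_2-r_1)\iint_Q(Y_t)_+(-Y_{rr})_+\Big)^{\frac12}
\end{equation}
with an absolute constant $C$. Since $p$ and $p'$ are conjugate, mollification extends (\ref{tso}) to functions which are continuous and satisfy $Y_t\in L^{p'}$ and $Y_{rr}\in L^p$ in a neighborhood of $Q$.

\begin{proof}[Proof of Lemma \ref{lem_low}]
Fix $T_0<T$, $\eps>0$ and $\Lambda>\sup_{r>0,\,t\le T_0}\omega_nr^{n-\alpha}\uu(r,t)$, and let $Z:=\uU-U-\eps e^{\Lambda t}$. For large $r$ and $t\le T_0$, the inequality $\cP\uu\le0$ reads $\uU_t\le0$, so that $\uU\le m$. Moreover, $U(r,t)\to m$ as $r\to\infty$, uniformly for $t\le T_0$, by Dini's theorem. Hence $Z$ is negative for large $r$, and also for $r=0$ and for $t=0$.

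If $Z$ is not negative throughout $[0,\infty)\times[0,T_0]$, there are $r_0>0$ and $t_0\in(0,T_0]$ such that $Z(r_0,t_0)=0$ and $Z\le0$ for $t\le t_0$. The function $Z_r=\omega_nr^{n-1}(\uu-u)$ is continuous for $t>0$ and vanishes at $(r_0,t_0)$, so $u=\uu$ at this point. By (\ref{b1}) we also have $b[\uu]-b[u]\le r_0^{1-\alpha}\eps e^{\Lambda t_0}$ there. By our choice of $\Lambda$, the continuous function
\[
 N:=\omega_nr^{n-1}\big(\uu\,b[\uu]-u\,b[u]\big)-\Lambda\eps e^{\Lambda t}
\]
thus satisfies $N\le-2\gamma$ near $(r_0,t_0)$, with some $\gamma>0$.

Let $\phi(s):=|s|^{p-2}s$. By (\ref{U}) and $\cP\uu\le0$, almost everywhere we have
\[
 Z_t\le\omega_nr^{n-1}\big(\phi(\uu_r)-\phi(u_r)\big)+N
 \qquad\mbox{and}\qquad
 \omega_nr^{n-1}(\uu_r-u_r)=Z_{rr}-\frac{n-1}rZ_r .
\]
Since $\phi$ is increasing and continuous and $\uu_r$ is locally bounded, there is $\gamma'>0$ such that near $(r_0,t_0)$, the inequality $\uu_r-u_r\le\gamma'$ implies $\omega_nr^{n-1}(\phi(\uu_r)-\phi(u_r))\le\gamma$. As $Z_r$ is continuous with $Z_r(r_0,t_0)=0$, we can therefore find $\delta\in(0,\gamma)$ and a small rectangle $Q=[r_0-\rho,r_0+\rho]\times[t_0-\rho,t_0]$ such that
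\[
 Z_t\le-\gamma\qquad\mbox{a.e.\ in }Q\cap\{Z_{rr}\le2\delta\}.
\]
Then $Y:=Z+\delta(t-t_0)-\delta(r-r_0)^2$ satisfies $(Y_t)_+(-Y_{rr})_+=0$ a.e.\ in $Q$, and (\ref{tso}) gives
\[
 0=Y(r_0,t_0)\le\max_{\partial'Q}Y<0 .
\]
This is impossible. Hence $Z<0$ for $t\le T_0$, and we let $\eps\to0$ and $T_0\to T$.
\end{proof}

\section{Appendix: Local existence}\label{sec6}
Related existence results can be found in \cite{CL,LS}, and the moment estimate below is similar to one in \cite{LS}. We give a proof which covers the whole range (\ref{par}) and our class of solutions.

\begin{proof}[Proof of Proposition \ref{prop}]
Decreasing $k$ if necessary, we may assume that $(1-\alpha)_+<k<\min\{1,\beta\}$. We shall construct a solution with bounded moment of order $k$ on a closed interval $[0,T_1]$, where $T_1=c(n,\alpha)/(2\|u_0\|_{L^\infty}+m)$. Repeating this step yields a maximal solution, because the step lengths can only be summable if the $L^\infty$ norms are unbounded.

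\smallskip\noindent
{\em Step 1: Approximation.} Let $L:=2\|u_0\|_{L^\infty}$ and $\chi(s):=\min\{s_+,L\}$. Let $\zeta\in C_0^\infty(B_1)$ be radial with $0\le\zeta\le1$ and $\zeta=1$ in $B_{1/2}$. Functions on $B_j$, $j\in\mathbb N$, are extended by zero. For $z\in L^2(B_j\times(0,T_1))$, the field
\[
 E[z]:=\chi(z)\,\zeta(\cdot/j)\,K*\chi(z)
\]
is bounded independently of $z$, and it depends continuously on $z$ in $L^{p'}$. By the theory of monotone operators (\cite[Chapter 2, \S1]{Li}), the problem
\[
 v_t=\nabla\cdot\big(|\nabla v|^{p-2}\nabla v+E[z]\big)\quad\mbox{in }B_j\times(0,T_1),\qquad v(\cdot,0)=u_0,
\]
with zero flux through $\partial B_j$ has a unique weak solution $v\in C^0([0,T_1];L^2)\cap L^p((0,T_1);W^{1,p})$. Testing the difference of two such equations shows that $z\mapsto v$ is continuous in $L^2$. Since $p>\frac{2n}{n+2}$, the energy estimate and the Aubin-Lions lemma show that the range of this map is relatively compact. Schauder's theorem thus gives a fixed point $u_j$. If $u_0$ is radial, we carry out this argument in the subspace of radial functions.

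\smallskip\noindent
{\em Step 2: Estimates.} Testing with the negative part of $u_j$ and with $1$ shows that $u_j\ge0$ and $\int u_j(\cdot,t)=\int_{B_j}u_0\le m$. In $B_j$ we hence have $|K*\chi(u_j)|\le C(L+m)j^{(1-\alpha)_+}$. Together with (\ref{g}), this shows that $b_j:=\zeta(\cdot/j)\,K*\chi(u_j)$ satisfies
\[
 |\nabla\cdot b_j|\le\Lambda:=C(n,\alpha)(L+m).
\]
We take $T_1:=\frac1{2\Lambda}$ and $h(t):=\frac L2+L\Lambda t$. Then
\[
 \frac12\frac d{dt}\int_{B_j}(u_j-h)_+^2
 \le\int_{B_j}(\nabla\cdot b_j)\int_h^{\max\{u_j,h\}}\chi(s)\,ds\,dx-L\Lambda\int_{B_j}(u_j-h)_+\le0 .
\]
Thus $u_j\le h\le L$, and $\chi(u_j)=u_j$.

Next we choose $\sigma\in(0,\min\{1,p-1\})$ such that
\[
 \gamma:=\frac{p(1-k)+k\sigma}{1-\sigma}>n .
\]
For $p\ge2$ this holds when $\sigma$ is close to $1$. For $p<2$ it holds when $\sigma$ is close to $p-1$, since $\frac{p-k}{2-p}>n$ is equivalent to $k<\beta$. Define $\eps\in(0,1)$ by $\sigma=(1-\eps)(p-1)$. Testing with $(u_j+\delta)^\eps$ and letting $\delta\to0$ gives
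\begin{equation}\label{grad}
 \eps\int_0^{T_1}\!\!\int_{\{u_j>0\}}u_j^{\eps-1}|\nabla u_j|^p
 \le\int_{\R^n}u_0^{1+\eps}+\Lambda\int_0^{T_1}\!\!\int_{B_j}u_j^{1+\eps}\le2L^\eps m .
\end{equation}
In particular, $\nabla u_j$ is bounded in $L^p(B_j\times(0,T_1))$. By Young's inequality, on $\{u_j>0\}$ we have
\[
 \jx^{k-1}|\nabla u_j|^{p-1}\le u_j^{\eps-1}|\nabla u_j|^p+\jx^{(k-1)p}u_j^\sigma
 \le u_j^{\eps-1}|\nabla u_j|^p+\jx^ku_j+\jx^{-\gamma}.
\]
With $y_j(t):=\int\jx^ku_j(\cdot,t)$ we also have $|b_j|\le C(\jx+y_j)$, where from now on $C$ is independent of $j$. Since $k<1$, testing with $\jx^k$ therefore yields
\[
 y_j'\le C(1+y_j)+\int_{\{u_j>0\}}u_j^{\eps-1}|\nabla u_j|^p .
\]
By (\ref{grad}) and Gronwall's lemma, $y_j\le C$ on $[0,T_1]$.

\smallskip\noindent
{\em Step 3: Passage to the limit.} By the Aubin-Lions lemma and the moment bound, a subsequence of $(u_j)$ converges to some $u$ in $L^s(\R^n\times(0,T_1))$ for all $s\in[1,\infty)$. Since $k>(1-\alpha)_+$, it follows that $u_jb_j\to u\,(K*u)$ in $L^{p'}_{loc}(\R^n\times[0,T_1])$. For $0\le\varphi\in C_0^\infty(\R^n)$, we test the difference of the equations for $u_j$ and $u_l$ with $\varphi\cdot(u_j-u_l)$ and obtain
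\[
 \sup_{t\le T_1}\int\varphi\,(u_j-u_l)^2
 +\int_0^{T_1}\!\!\int\varphi\,\big(|\nabla u_j|^{p-2}\nabla u_j-|\nabla u_l|^{p-2}\nabla u_l\big)\cdot\nabla(u_j-u_l)\to0
\]
as $j,l\to\infty$. The first term and the moment bound show that $u_j\to u$ in $C^0([0,T_1];L^1(\R^n))$. In particular, $u(\cdot,0)=u_0$ and $\int u(\cdot,t)\equiv m$. The second term and strict monotonicity show that $\nabla u_j\to\nabla u$ locally in measure. The diffusive fluxes are bounded in $L^{p'}$, so they converge in $L^1_{loc}$ to $|\nabla u|^{p-2}\nabla u$. Hence $u$ solves (\ref{0}), and it inherits the bounds from Step 2.
\end{proof}

\end{document}
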